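\documentclass[aps,prd,preprint,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Quarkonium Diffusion inside Quark-Gluon Plasma:\\ Double Scattering and the Leading Order up to Melting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the momentum diffusion coefficient of a Coulombic quarkonium in a weakly coupled quark-gluon plasma at leading order, for all temperatures at which the thermal width is small compared with the binding energy $E_b$. Existing calculations keep the scattering of one thermal gluon and give a coefficient of order $\alpha_s^2T^5/M^2$ when $T\gg E_b$. We show that this is not the leading term above $T\sim\alpha_s^{-2/3}E_b$. There the dominant process is a double scattering on two different partons, which takes the heavy pair from the singlet to the octet and back. Up to logarithms, its contribution grows as $T^8$ while the multipole expansion holds and as $T^6$ beyond it. It exceeds the known result by a factor of order $1/\alpha_s$ already when the thermal wavelength equals the quarkonium size. We obtain its normalization, in closed form for the 1S state with a free octet. We also restore the absorptive part of the one-gluon amplitude, which matters at $T\sim E_b$. Finally we derive the drag force from double scattering and, under a stated relaxation assumption, a factorization formula for a strongly coupled plasma.
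\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Quarkonium suppression was proposed as a signal of deconfinement by Matsui and Satz \cite{Matsui}. Its modern description involves three processes in the quark-gluon plasma (QGP): dissociation, recombination and diffusion of the bound state. The first two are well understood at weak coupling. Dissociation proceeds by gluon absorption \cite{Peskin,BEGV11} and by inelastic scattering with medium partons \cite{Laine,BEGV13}. In potential nonrelativistic QCD (pNRQCD) \cite{BPSV}, the dissociation and recombination rates factorize into a dipole matrix element and a chromoelectric correlator \cite{YaoMehen}, and the correlator is known at next-to-leading order \cite{Binder}. These processes have been built into Lindblad equations \cite{Akamatsu,Blaizot,BESV}, whose range of validity has recently been extended \cite{Daddi,BLMV}. Recent reviews are Refs.~\cite{YaoReview,ABE}.

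Less is known about diffusion. Let $M$ be the heavy quark mass, $a$ the size of the bound state and $E_b$ its binding energy. Dusling {\it et al.} computed the momentum diffusion coefficient $\kappa_H$ of the bound state $H$ for $T\ll E_b$ and found $\kappa_H\propto T^9$ \cite{Dusling}. Yao and M\"uller kept the frequency dependence of the intermediate octet propagator \cite{YM}. They found a much smaller coefficient at QGP temperatures and argued that $\kappa_H\propto T^5$ for $E_b\ll T\ll 1/a$. Hong and Lee obtained $\kappa_H=128\pi g^4T^5/(1215M^2)$ for the 1S state in that range, and used the same amplitude to study energy loss \cite{HongLee}. The perturbative calculations in all three papers describe a single process, $g+H\to g+H$.

Experience with dissociation suggests that this is not enough. Once the Debye mass $m_D$ exceeds $E_b$, inelastic scattering overtakes gluon absorption, although it is of higher order in $g$ \cite{BEGV13}. The elastic amplitude has two dipole vertices, and the real gluon at each of them can be replaced by a scattering parton. One parton then turns the singlet into an octet and a second parton turns it back. This sequence is contained in the Lindblad equations, but their applications usually trace out the center-of-mass (c.m.) motion. Open system methods have been applied to the transverse momentum broadening of a color dipole \cite{Arleo}. To our knowledge, the contribution of double scattering to the diffusion coefficient of a bound state has not been calculated.

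In this paper, we calculate it and show that it is the leading term for $T\gg g^{-4/3}E_b$. The reason is that the two partons can act at any time within an interval $1/E_b$, which is much longer than the duration of either collision. Together with the one-gluon process, this gives $\kappa_H$ at leading order up to the melting temperature, including $T\gtrsim1/a$ where the multipole expansion fails. The main formulas are Eqs.~(\ref{eqn:kR}), (\ref{eqn:kD}) and (\ref{eqn:kDfull}).

We define the diffusion term of the Boltzmann equation in Section~\ref{sect:boltzmann} and express it through a four-field correlator in Section~\ref{sect:pnrqcd}. Section~\ref{sect:dipole} evaluates this correlator at weak coupling, and Section~\ref{sect:beyond} removes the multipole expansion. Strong coupling and energy loss are treated in Section~\ref{sect:loss}, and we conclude in Section~\ref{sect:conclusion}. The Appendix contains the 1S integrals.

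\section{Boltzmann transport equation}
\label{sect:boltzmann}

The distribution of a quarkonium level $nl$ obeys
\begin{equation}
\Big(\partial_t+\frac{\bs p}{2M}\cdot\nabla_{\bs x}\Big)f_{nl}={\cal C}^+_{nl}-{\cal C}^-_{nl}+{\cal C}_{nl}\,,
\end{equation}
where ${\cal C}^\pm_{nl}$ describe recombination and dissociation. For a slow quarkonium, the diffusion term and the diffusion coefficient are
\begin{equation}
{\cal C}_{nl}=\int\dd^3Q\,W(\bs Q)\big[f_{nl}(\bs p-\bs Q)-f_{nl}(\bs p)\big]\,,\qquad
3\kappa_H=\int\dd^3Q\,Q^2\,W(\bs Q)\,.
\label{eqn:def}
\end{equation}
Here $t\,W(\bs Q)\,\dd^3Q$ is the probability that a state prepared in the level $nl$ is found in the same level after a time $t$, with its momentum changed by $\bs Q\neq0$. All final states of the medium are summed over. As for any golden rule rate, $t$ must be long compared with $1/E_b$ and the duration of a collision, and short compared with the lifetime $1/\Gamma$. We therefore assume $\Gamma\ll E_b$ throughout.

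The term ${\cal C}^+_{nl}$ of Ref.~\cite{YM} is built from a product of independent quark and antiquark distributions. It does not describe a pair that returns to the bound state within a time $1/E_b$ of leaving it. Such events belong to $W$. We show in Section~\ref{subsect:double} that the new temperature dependence does not hinge on this assignment.

\section{Potential NRQCD}
\label{sect:pnrqcd}

The relative motion in the singlet and octet channels is governed by \cite{BPSV}
\begin{equation}
H_{s,o}=\frac{\bs p_{\rm rel}^2}{M}+V_{s,o}\,,\qquad V_s=-\frac{C_F\alpha_s}{r}\,,\qquad V_o=\frac{\alpha_s}{2N_c\,r}\,.
\end{equation}
We write $d_A=N_c^2-1$, $T_F=1/2$ and $C_F=T_Fd_A/N_c$. In estimates we ignore logarithms, including the running of $g$, so that
\begin{equation}
1/a\sim Mg^2\,,\qquad E_b\sim Mg^4\sim g^2/a\,,\qquad m_D\sim gT\,.
\end{equation}

For $Ta\ll1$ the c.m.~kinetic energy is negligible and the c.m.~position $\bs R$ is a label. The channels are coupled by
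\begin{equation}
H_I=-\sqrt{T_F/N_c}\;g\,\bs r\cdot\bs E^a(\bs R)\,\big(|O^a\rangle\langle S|+{\rm h.c.}\big)\,,
\end{equation}
and the coupling of the octet to $A_0$ produces a temporal adjoint Wilson line $U^{ab}$. There is no direct singlet vertex at the order $r^2$ (see Ref.~\cite{YM}). At second order in $H_I$, the amplitude for $|nlm\rangle\to|nlm'\rangle$ is the following gauge invariant operator on the medium:
\begin{align}
{\cal A}_{m'm}(\bs R)&=\delta_{m'm}-\frac{g^2T_F}{N_c}\int_0^t\dd t_1\int_0^{t_1}\dd t_2\,c^{ij}_{m'm}(t_1-t_2)\,E^a_i(t_1)\,U^{ab}(t_1,t_2)\,E^b_j(t_2)\,,
\label{eqn:amp}\\
c^{ij}_{m'm}(s)&=\langle nlm'|r^i\,e^{-ihs}\,r^j|nlm\rangle\,,\qquad h\equiv H_o+E_b\ge E_b\,.
\end{align}
All fields are at $\bs R$. The c.m.~momentum acts as $-i\nabla_{\bs R}$, so
\begin{equation}
3\kappa_H\,t=\frac{1}{2l+1}\sum_{m,m'}\big\langle\nabla_{\bs R}{\cal A}_{m'm}^\dagger\cdot\nabla_{\bs R}{\cal A}_{m'm}\big\rangle_T\,.
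\label{eqn:exact}
\end{equation}
Thus $\kappa_H$ starts at the order $r^4$, and Eq.~(\ref{eqn:exact}) gives that term to all orders in the medium coupling. It extends the local force-force correlator of Ref.~\cite{Dusling} to $T\gtrsim E_b$.

The bound state will enter through
\begin{equation}
I_k\equiv\int_0^\infty\dd s\,s^k\,\|c(s)\|^2\sim\frac{a^4}{E_b^{k+1}}\quad(k=0,1)\,,\qquad
\|c\|^2\equiv\frac{1}{2l+1}\sum_{m,m',i,j}|c^{ij}_{m'm}|^2\,.
\end{equation}
These integrals converge because the octet wave packet spreads, so that $c(s)$ falls at least as fast as $s^{-3/2}$. For S waves, $c^{ij}=\delta^{ij}c/3$ and $\|c\|^2=|c|^2/3$, with
\begin{equation}
c(s)=\int\dd\epsilon\,S(\epsilon)e^{-i\epsilon s}\,,\qquad
S(\epsilon)=\int\frac{\dd^3p}{(2\pi)^3}\,|\langle\Psi_{\bs p}|\bs r|\psi_{n0}\rangle|^2\,\delta\Big(\epsilon-E_b-\frac{p^2}{M}\Big)\,,
\end{equation}
where $\Psi_{\bs p}$ is the octet scattering wave.

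\section{Diffusion in the dipole approximation}
\label{sect:dipole}

In this section $g\ll1$ and $Ta\ll1$. We work in Coulomb gauge. We first keep the part of Eq.~(\ref{eqn:exact}) that factorizes into two dressed gluon propagators, and then estimate the rest.

\subsection{Factorized contributions}

With $U^{ab}=\delta^{ab}$, the second term of Eq.~(\ref{eqn:amp}) can be written as
\begin{equation}
\frac{ig^2T_F}{2N_c}\int\dd t_1\dd t_2\,\chi^{ij}(t_1-t_2)\,{\cal T}E^a_i(t_1)E^a_j(t_2)\,,
\end{equation}
where ${\cal T}$ denotes time ordering and
\begin{equation}
\chi^{ij}(s)=i\theta(s)\,c^{ij}(s)+i\theta(-s)\,c^{ji}(-s)\,.
\label{eqn:chis}
\end{equation}
Its Fourier transform is the polarizability
\begin{equation}
\chi^{ij}_{m'm}(\omega)=\Big\langle nlm'\Big|r^i\frac{1}{h-\omega-i0}r^j+r^j\frac{1}{h+\omega-i0}r^i\Big|nlm\Big\rangle\,.
\end{equation}
We define the Wightman function and two of its moments by
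\begin{gather}
g^2C_F\langle E^a_i(x)E^b_j(0)\rangle_T=\delta^{ab}\int\frac{\dd^4q}{(2\pi)^4}\,e^{-iq\cdot x}\,G^{ij}(\omega,\bs q)\,,\\
\delta^{ij}G_0(\omega)=\int\frac{\dd^3q}{(2\pi)^3}\,G^{ij}(\omega,\bs q)\,,\qquad
\delta^{ij}G_2(\omega)=\int\frac{\dd^3q}{(2\pi)^3}\,\bs q^2\,G^{ij}(\omega,\bs q)\,.
\end{gather}

A contraction inside one amplitude is independent of $\bs R$ and is removed by the gradient. The two contractions between ${\cal A}$ and ${\cal A}^\dagger$ are equal. Their prefactor is $2\times\frac14\,d_A\,[T_F/(N_cC_F)]^2=1/(2d_A)$. The propagators carry $(\omega,\bs q_1)$ and $(-\omega,\bs q_2)$, and the gradients give $(\bs q_1+\bs q_2)^2$. The cross term $\bs q_1\cdot\bs q_2$ vanishes since $G^{ij}$ is even in $\bs q$. Using $\|\chi(-\omega)\|=\|\chi(\omega)\|$, we find
\begin{equation}
\kappa_H^{\rm fact}=\frac{1}{3d_A}\int_{-\infty}^{\infty}\frac{\dd\omega}{2\pi}\,\|\chi(\omega)\|^2\,G_0(\omega)\,G_2(-\omega)\,.
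\label{eqn:fact}
\end{equation}
Each propagator has a pole part, from real gluons, and a spacelike part, from scattering partons.

\subsection{Amplitudes at the order $g^2r^2$: Rayleigh scattering}

For free gluons, $G_0(\omega)=g^2C_F\,\omega^3[1+n_B(\omega)]/(3\pi)$ and $G_2=\omega^2G_0$. Equation~(\ref{eqn:fact}) becomes
\begin{equation}
\kappa_R=\frac{g^4C_F^2}{27\pi^3d_A}\int_0^\infty\dd\omega\,\omega^8\,n_B(\omega)[1+n_B(\omega)]\,\|\chi(\omega)\|^2\,.
\label{eqn:kR}
\end{equation}
For S waves, $\|\chi\|^2=|\chi|^2/3$ with
\begin{equation}
\chi(\omega)=2\,{\cal P}\!\int\dd\epsilon\,\frac{\epsilon\,S(\epsilon)}{\epsilon^2-\omega^2}+i\pi S(|\omega|)\,.
\label{eqn:chiS}
\end{equation}

Keeping only the principal value reproduces the formula of Ref.~\cite{YM}. The imaginary part must be retained, however, as it is for photon scattering on hydrogen above the ionization threshold \cite{Gavrila}. The optical theorem relates it to the gluon absorption cross section, $g^2(T_F/N_c)\pi\omega S(\omega)/3$. Its square is the shadow scattering that accompanies absorption. The final state contains the bound state, so it is not part of dissociation. This term is of leading order at $T\sim E_b$. For $l>0$, Eq.~(\ref{eqn:kR}) also contains the vector and tensor parts of $\chi^{ij}$, which are lost if one averages over $m$ before squaring.

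For $T\ll E_b$ one may set $\omega=0$ in $\chi$, which gives the $T^9$ law of Refs.~\cite{Dusling,YM}. For $T\gg E_b$ we have $\chi\to-2\Sigma/\omega^2$, where the Thomas-Reiche-Kuhn sum rule for $H_s$ gives
\begin{equation}
\Sigma\equiv\int\dd\epsilon\,\epsilon\,S(\epsilon)=\frac3M+\langle r^2(V_o-V_s)\rangle\,.
\label{eqn:TRK}
\end{equation}
For the 1S state, $a=2/(MC_F\alpha_s)$, $E_b=1/(Ma^2)$ and $\Sigma=3(2+\nu)/M$ with $\nu=1/d_A$. A free octet, $V_o=0$, corresponds to $\nu=0$. With $\int_0^\infty\dd\omega\,\omega^4n_B(1+n_B)=4\pi^4T^5/15$ and $N_c=3$,
\begin{equation}
\kappa_R({\rm 1S})=\frac{32\pi}{1215}\,(2+\nu)^2\,\frac{g^4T^5}{M^2}\qquad(T\gg E_b)\,.
\label{eqn:thomson}
\end{equation}
At $\nu=0$ this agrees with Ref.~\cite{HongLee}.

\subsection{Amplitudes at the order $g^4r^2$: double scattering}
\label{subsect:double}

The weight $\|\chi(\omega)\|^2$ is of order $a^4/E_b^2$ for $\omega\lesssim E_b$, and falls as $a^4E_b^2/\omega^4$ above that. If $E_b\ll m_D$, the region $\omega\sim E_b$ of Eq.~(\ref{eqn:fact}) probes the propagators at zero frequency. Only Coulomb gluons contribute there, and
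\begin{equation}
G^{ij}(0,\bs q)=(2\pi)^3\,q^iq^j\,w(q)\,,
\end{equation}
where $w(q)\,\dd^3q$ is the rate at which a single heavy quark receives a momentum $\bs q$. At leading order \cite{MooreTeaney,CHM},
\begin{align}
w(q)=\frac{g^4C_F}{16\pi^4\,q\,(q^2+m_D^2)^2}\int_{q/2}^\infty\dd k\,k^2\Big[&N_c\,n_B(1+n_B)\Big(2-\frac{q^2}{k^2}+\frac{q^4}{4k^4}\Big)\nn\\
&+N_f\,n_F(1-n_F)\Big(2-\frac{q^2}{2k^2}\Big)\Big]\,,
\label{eqn:w}
\end{align}
with the distributions evaluated at $k$. Hence $G_0(0)$ is the heavy quark diffusion coefficient \cite{MooreTeaney,CHM},
\begin{equation}
\kappa_Q=\frac13\int\dd^3q\,q^2w=\frac{C_Fg^4T^3}{18\pi}\Big[\Big(N_c+\frac{N_f}{2}\Big)\Big(\ln\frac{2T}{m_D}+\xi\Big)+\frac{N_f}{2}\ln2\Big]\,,
\label{eqn:kQ}
\end{equation}
with $\xi\simeq-0.64718$.

The moment $G_2(0)\equiv\kappa_2$ is dominated by $q\sim T$, so $m_D$ can be dropped. The integral $\int_0^{2k}q\,\dd q$ of the angular factor in Eq.~(\ref{eqn:w}) is $8k^2/3$ for gluons and $2k^2$ for quarks. The $k$ integrals then give $4\pi^4T^5/15$ and $7\pi^4T^5/30$ respectively, and
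\begin{equation}
\kappa_2=\frac13\int\dd^3q\,q^4w=\frac{\pi\,C_F\,g^4T^5}{540}\,(32N_c+21N_f)\,.
\label{eqn:k2}
\end{equation}

The remaining frequency integral follows from Parseval's theorem. The two terms of Eq.~(\ref{eqn:chis}) have disjoint supports, so $\int\frac{\dd\omega}{2\pi}\|\chi(\omega)\|^2=2I_0$. The double scattering contribution is therefore
\begin{equation}
\kappa_D=\frac{2}{3d_A}\,I_0\,\kappa_Q\,\kappa_2\;\sim\;\frac{g^8a^4T^8}{E_b}\,.
\label{eqn:kD}
\end{equation}
The process occurs at the rate $\Gamma_{\rm el}=\kappa_Q^2I_0/d_A$, and each of the two collisions transfers a mean square momentum $\kappa_2/\kappa_Q$.

For S waves, $I_0=\frac\pi3\int\dd\epsilon\,S(\epsilon)^2$. By Eq.~(\ref{eqn:chiS}), the imaginary part of $\chi$ contributes exactly $I_0$ to the frequency integral, which is one half of the total. A scheme that assigns all on-shell octets to dissociation and recombination, as the principal value prescription does, would thus still contain $\kappa_D/2$ in its diffusion term.

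The Appendix gives $I_0$ for the 1S state as a one-dimensional integral for any $\nu$, and shows that
\begin{equation}
I_0\big|_{\nu=0}=\frac{8192}{495\pi}\,\frac{a^4}{E_b}\,,\qquad I_0\ge\frac{4\pi}{3(1+\nu)}\,\frac{a^4}{E_b}\,.
\label{eqn:I0}
\end{equation}
For $N_c=3$, Eqs.~(\ref{eqn:thomson}), (\ref{eqn:k2}) and (\ref{eqn:kD}) give
\begin{equation}
\frac{\kappa_D}{\kappa_R}=\frac{3(32+7N_f)}{128(2+\nu)^2}\,M^2I_0\,\kappa_Q\,.
\end{equation}
With $N_f=3$ and $M^2a^4=1/E_b^2$, this is
\begin{equation}
\frac{\kappa_D}{\kappa_R}=\frac{848}{165\pi}\,\frac{\kappa_Q}{E_b^3}\quad(\nu=0)\,,\qquad
\frac{\kappa_D}{\kappa_R}\ge\frac{848\pi}{2601}\,\frac{\kappa_Q}{E_b^3}>\frac{\kappa_Q}{E_b^3}\quad(\nu=\tfrac18)\,.
\label{eqn:ratio}
\end{equation}
Double scattering dominates when $\kappa_Q\gg E_b^3$, that is, above
\begin{equation}
T_*\sim g^{-4/3}E_b\sim Mg^{8/3}\,.
\end{equation}
At this temperature $E_b/m_D\sim g^{1/3}$, $T_*a\sim g^{2/3}$ and $\Gamma/E_b\sim g^4$. All the assumptions of the derivation hold there.

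\subsection{Remaining contributions}
\label{subsect:rest}

For $T\lesssim E_b$ the ordinary loop expansion applies and $\kappa_R$ is the leading term. For $E_b\ll T\ll1/a$ we must check that no other term is enhanced by enough powers of $T/E_b$ to compete. We separate Eq.~(\ref{eqn:exact}) according to the time $s$ spent in the octet state. The small parameter will be $g^2T/E_b\sim Ta$, and we use $\kappa_R\sim g^4a^4E_b^2T^5$.

For $s\ll1/E_b$ we expand
\begin{equation}
c^{ij}(s)=\langle r^ir^j\rangle-is\,\langle r^ihr^j\rangle+\cdots\,.
\end{equation}
The second term gives $\kappa_R$ at tree level. The first term describes a static dipole and has no factor of $E_b$, so its order in $g$ matters. Let $\tilde E^a_i(t)$ be the field transported along the Wilson line to a fixed time. Then $E^a_iU^{ab}E^b_j=\tilde E^a_i\tilde E^a_j$. Since $\langle r^ir^j\rangle$ is symmetric, the static amplitude is proportional to
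\begin{equation}
\langle r^ir^j\rangle\;{\cal T}\int\dd t_1\,g\tilde E^a_i(t_1)\int\dd t_2\,g\tilde E^a_j(t_2)\,.
\end{equation}
Each factor carries zero frequency and cannot absorb or emit a single real gluon. It must attach to at least two gluon or quark lines, so the static amplitude starts at the order $g^4$.

The square of the static amplitude has two parts. If the two factors scatter on different partons, the integral over $s$ grows linearly. It is cut off at $s\sim1/E_b$, and this is $\kappa_D$. In the connected part, which includes two-gluon exchange with one parton \cite{LowNussinov}, the time $1/E_b$ is replaced by $1/T$. Soft connections last a time $1/m_D$ but cost a factor $g$, with the same net result. The connected part is thus of order $g^8a^4T^7\sim(Ta)^2\kappa_R$. Its interference with the tree amplitude is at most of order $(Ta)\kappa_R$.

For $s\sim1/E_b$, consider a gluon that attaches to the Wilson line or connects the two propagators. It costs at most $g^2T/E_b\sim Ta$. This is both $g^2n_B(E_b)$ and the color rotation rate $g^2T$ multiplied by $s$. If the gradients act on the Wilson line, $G_2$ is replaced by $G_0\kappa_Q/E_b$, which is smaller by at least $g^2$. Hence the factorized term dominates. Its size follows from
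\begin{equation}
\frac{a^4}{E_b}\,G_0(E_b)\,G_2(E_b)\sim\frac{a^4}{E_b}\,\big(g^2TE_b^2+g^4T^3\big)\big(g^2TE_b^4+g^4T^5\big)\,.
\end{equation}
The product of the first terms is part of $\kappa_R$, and that of the second terms is $\kappa_D$. The larger mixed term, with one real gluon and one scattering, is $g^6a^4E_bT^6\sim(Ta)\kappa_R$. When $m_D\gg E_b$, the region $\omega\sim m_D$ of Eq.~(\ref{eqn:fact}) adds a term of order $g\kappa_R$, which is smaller still.

Finally, the use of zero-frequency propagators in $\kappa_D$ has a relative error that vanishes with $E_b/m_D$. If $m_D\lesssim E_b$, double scattering is at most of relative order $g^4T^3/E_b^3\lesssim g$ and can be dropped.

\section{Diffusion beyond the dipole approximation}
\label{sect:beyond}

A bound state survives up to $T\sim Mg^{4/3}$, where $\Gamma\sim E_b$ \cite{EscobedoSoto}. This is parametrically above $1/a$. We now compute double scattering without expanding in $Ta$. This also gives a second derivation of Eq.~(\ref{eqn:kD}).

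\subsection{Two-collision rate}

We start from the result of Ref.~\cite{Akamatsu}. For $g\ll1$ and $E_b\ll m_D$, at leading order in the heavy quark velocity, the pair evolves in a Gaussian white noise potential coupled to its color charges. The strength of the noise is the zero-frequency correlator of $A_0$. In terms of $w$, the master equation is
\begin{align}
\partial_t\rho&=-i[H,\rho]+\frac{1}{C_F}\int\dd^3q\,w(q)\Big(V^a_{\bs q}\,\rho\,V^{a\dagger}_{\bs q}-\tfrac12\{V^{a\dagger}_{\bs q}V^a_{\bs q},\rho\}\Big)\,,
\label{eqn:lindblad}\\
V^a_{\bs q}&=e^{i\bs q\cdot\bs R}\Big[(t^a_Q+t^a_{\bar Q})\cos\frac{\bs q\cdot\bs r}{2}+i\,(t^a_Q-t^a_{\bar Q})\sin\frac{\bs q\cdot\bs r}{2}\Big]\,.
\end{align}
Here $H$ includes the c.m.~kinetic energy. The $r$-dependent thermal corrections to the potentials are at most of order $\Gamma$ and can be neglected.

The total charge annihilates the singlet, and $(t^a_Q-t^a_{\bar Q})|S\rangle=2\sqrt{T_F/N_c}\,|O^a\rangle$. Define $L_{\bs q}=2\sin(\bs q\cdot\bs r/2)$. A singlet then jumps to the octet through $L_{\bs q}$ with weight $w$, and an octet jumps to the singlet through $L_{\bs q}$ with weight $w/d_A$. In particular $\Gamma=\int\dd^3q\,w\,\langle L_{\bs q}^2\rangle$.

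We iterate Eq.~(\ref{eqn:lindblad}) from a bound state of definite c.m.~momentum. The loss terms do not change that momentum, and a single jump leaves an octet. The first contribution to $W$ comes from two jumps separated by a time $s$. Between them the c.m.~kinetic energy produces only a phase, which cancels in the probability. The integral over the mean time of the jumps gives $t-s\simeq t$. Therefore
\begin{align}
W_D(\bs Q)&=\frac{1}{d_A}\int\dd^3q_1\dd^3q_2\,w(q_1)\,w(q_2)\,\delta^3(\bs Q-\bs q_1-\bs q_2)\,J(\bs q_1,\bs q_2)\,,
\label{eqn:WD}\\
J(\bs q_1,\bs q_2)&=\frac{1}{2l+1}\sum_{m,m'}\int_0^\infty\dd s\,\big|\langle nlm'|L_{\bs q_2}\,e^{-ihs}L_{\bs q_1}|nlm\rangle\big|^2\,.
\end{align}
Since $J$ is even in each argument, the cross term in $Q^2$ drops out and
\begin{equation}
\kappa_D=\frac{1}{3d_A}\int\dd^3q_1\dd^3q_2\,(q_1^2+q_2^2)\,w(q_1)\,w(q_2)\,J(\bs q_1,\bs q_2)\,.
\label{eqn:kDfull}
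\end{equation}
For $Ta\ll1$ we may set $L_{\bs q}=\bs q\cdot\bs r$, and Eq.~(\ref{eqn:kDfull}) reduces to Eq.~(\ref{eqn:kD}).

For $Ta\gg1$ we have $w\simeq g^2C_FTm_D^2/[8\pi^2q(q^2+m_D^2)^2]$, and the wavefunction rather than the temperature cuts off the integrals at $q\sim1/a$. If both momenta are much larger than $1/a$, they must agree up to a sign within $1/a$, and the resulting integral converges rapidly. The momentum that is weighted by $q^2$ is therefore of order $1/a$. The other one runs logarithmically from $m_D$ to $1/a$. With $J\sim1/E_b$ at $q_1\sim q_2\sim1/a$,
\begin{equation}
\kappa_D\sim\frac{(g^2Tm_D^2)^2\,a^2}{d_A\,E_b}\,\ln\frac{1}{m_Da}\;\sim\;\frac{\Gamma}{d_AE_b}\,\kappa_Q\,,
\label{eqn:T6}
\end{equation}
where the last form holds up to logarithms.

\subsection{Remaining contributions}

The total collision rate $\int\dd^3q\,w\sim g^2T$ exceeds $E_b$ when $Ta\gg1$, so the expansion in $w$ needs justification. Vertices that contain $L_{\bs q}$ give rates of order $\Gamma$. The only other vertex is that of the total charge of the octet. To follow the c.m.~momentum $\bs P$, we trace $e^{i\bs P\cdot\bs y}\rho$ over the c.m.~motion. The gain and loss terms of this vertex then multiply the octet density matrix $\rho_o(\bs r,\bs r')$ by
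\begin{equation}
\frac{N_c}{C_F}\int\dd^3q\,w(q)\Big[(e^{i\bs q\cdot\bs y}-1)\cos\frac{\bs q\cdot\bs r}{2}\cos\frac{\bs q\cdot\bs r'}{2}-\frac12\Big(\cos\frac{\bs q\cdot\bs r}{2}-\cos\frac{\bs q\cdot\bs r'}{2}\Big)^2\Big]\,.
\end{equation}
The large rate $g^2T$ has cancelled. The second term is at most of order $\Gamma$. The first vanishes at $\bs y=0$, and its second derivative there is of order $\kappa_Q$. Further collisions during the interval $s\sim1/E_b$ thus change the rate by a relative amount $\Gamma/E_b$. They add $\kappa_Q/E_b$ to the mean square momentum transfer, which is small compared with the leading value $\min(T^2,a^{-2})$.

Equation~(\ref{eqn:lindblad}) omits elastic scattering on a single parton, by the Compton process or by two-gluon exchange. For $Ta\gtrsim1$ both have cross sections of order $g^4/M^2\sim g^8a^2$ at $Q\sim1/a$, and they are cut off by the wavefunction at larger $Q$. They contribute $g^8T^3$ to $\kappa_H$. This is smaller than $\kappa_D$ by $E_b/(a^2T^3)\lesssim g^2$. The dipole expression (\ref{eqn:kR}) is not valid here, but it is smaller than $\kappa_D$ by $E_b/T$ and may be kept without harm.

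\subsection{Summary}

For $g\ll1$ and $\Gamma\ll E_b$, the leading order diffusion coefficient is
\begin{equation}
\kappa_H=\begin{cases}\kappa_R\,,&m_D\lesssim E_b\,,\\ \kappa_R+\kappa_D\,,&m_D\gg E_b\,,\end{cases}
\end{equation}
with $\kappa_R$ from Eq.~(\ref{eqn:kR}) and $\kappa_D$ from Eq.~(\ref{eqn:kDfull}). Table~\ref{tab:regimes} lists the four regimes. The ratio $\kappa_D/\kappa_R$ is of order $1/g^2$ at $T\sim1/a$, and grows as $T/E_b$ above it. By Eq.~(\ref{eqn:T6}), the suppression of $\kappa_H$ relative to $\kappa_Q$ by powers of $g$ disappears as the state approaches melting.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
\hline
Temperature & $\kappa_H$ & Leading process\\
\hline
$T\ll Mg^4$ & $g^4a^4T^9/E_b^2$ & Rayleigh scattering \cite{Dusling}\\
$Mg^4\ll T\ll Mg^{8/3}$ & $g^4T^5/M^2$ & Thomson limit \cite{YM,HongLee}\\
$Mg^{8/3}\ll T\ll Mg^2$ & $g^8a^4T^8/E_b$ & double scattering, Eq.~(\ref{eqn:kD})\\
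$Mg^2\ll T\ll Mg^{4/3}$ & $g^8a^2T^6/E_b$ & double scattering, Eq.~(\ref{eqn:kDfull})\\
\hline
\end{tabular}
\caption{Scaling of the diffusion coefficient at weak coupling, up to logarithms. The last two regimes are new.}
\label{tab:regimes}
\end{table}

These windows are not well separated at realistic couplings, where Eq.~(\ref{eqn:ratio}) is only indicative. If one takes $\kappa_Q=2T^3$ as an illustration, the ratio exceeds one already at $T=0.8E_b$. This suggests that the $T^5$ term does not dominate anywhere in the range $T\gg E_b$ at such couplings.

\section{Strong coupling and energy loss}
\label{sect:loss}

\subsection{Diffusion in a strongly coupled plasma}

Equation~(\ref{eqn:exact}) also simplifies at strong coupling if $1/a\gg T\gg E_b\gg\Gamma$. We need a relaxation assumption, of the kind that underlies the Lindblad equation of Ref.~\cite{BESV}. We assume that connected correlators, and a Wilson line that is present in only one of the two amplitudes, decay over a time of order $1/T$. We also assume that the plasma around a newly created static adjoint charge reaches equilibrium over this time. The result of this subsection is conditional on these assumptions.

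The gradient of $E_iUE_j$ has three terms. Two of them are covariant derivatives of the fields at the ends. The third is the variation of the Wilson line, which inserts $i\int_{t_2}^{t_1}\dd t\,\bs F(t)$, where $\bs F$ is the chromoelectric force on the adjoint charge.

By assumption, the part of Eq.~(\ref{eqn:exact}) with $s=t_1-t_2\gg1/T$ requires the two times in ${\cal A}^\dagger$ to lie within $1/T$ of $t_1$ and $t_2$. The early pair of fields creates the octet. Its time integral is the zero-frequency singlet-to-octet correlator $\kappa_{so}$, normalized by $\Gamma=\kappa_{so}\langle r^2\rangle$. The plasma then relaxes, so the late pair gives an independent factor $\kappa_{os}/d_A$. Here $\kappa_{os}$ is the octet-to-singlet correlator in the equilibrium state with one adjoint charge. Both coefficients equal $\kappa_Q$ at leading order in $g$.

Between the two pairs, the square of the force term is
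\begin{equation}
\int_{t_2}^{t_1}\dd t\,\dd t'\,\langle\bs F(t')\cdot\bs F(t)\rangle=3\kappa_A\,s+{\cal O}(T^2)\,,
\end{equation}
where $\kappa_A$ is the momentum diffusion coefficient of a heavy adjoint charge, defined as in Ref.~\cite{CST}. The terms that involve the ends are of order $T^2$ and do not grow with $s$. The region $s\sim1/T$ contributes $a^4T^7$ to $\kappa_H$, which is smaller still. Integrating over $s$ with the weight $\|c(s)\|^2$ gives
\begin{equation}
\kappa_H=\frac{I_1}{d_A}\,\kappa_{so}\,\kappa_{os}\,\kappa_A\,\big[1+{\cal O}(E_b/T)\big]\,,\qquad
I_1({\rm 1S})\big|_{\nu=0}=\frac{147}{16}\,\frac{a^4}{E_b^2}\,.
\label{eqn:strong}
\end{equation}
This is $\kappa_A$ multiplied by the fraction of time that a surviving quarkonium spends as an octet.

Diffusion of the intermediate octet was neglected in Refs.~\cite{YM,HongLee}. That is justified at weak coupling, where Eq.~(\ref{eqn:strong}) is smaller than $\kappa_D$ by $g^4T/E_b$. At strong coupling it is the leading effect. Its inputs are two-field correlators, whose Euclidean counterparts are being studied on the lattice \cite{TUMQCD}. The formula presumes that their zero-frequency limits are nonzero. This is not the case for the singlet-to-octet correlator in strongly coupled ${\cal N}=4$ Yang-Mills theory \cite{Nijs}.

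\subsection{Energy loss}

We return to weak coupling, and let the plasma flow with a velocity $\bs u$ in the rest frame of the quarkonium. The Lorentz factor $\gamma$ is taken to be of order one. The jump rate in Eq.~(\ref{eqn:lindblad}) is still the zero-frequency Wightman function of $A_0$ in this frame, which we call $w_{\bs u}(\bs q)$. The derivation of Eq.~(\ref{eqn:WD}) did not use isotropy, so it holds with $w\to w_{\bs u}$.

No energy is transferred in the rest frame. The energy loss per unit length in the plasma frame therefore equals the magnitude of the force $\bs F_H=\int\dd^3Q\,\bs Q\,W_D$. For an S wave in the dipole approximation, $J=(\bs q_1\cdot\bs q_2)^2I_0/3$, and
\begin{equation}
F_H^k=\frac{2I_0}{3d_A}\,\Big[\int\dd^3q\,q^iq^j\,w_{\bs u}(\bs q)\Big]\Big[\int\dd^3q\,q^iq^jq^k\,w_{\bs u}(\bs q)\Big]\,.
\label{eqn:drag}
\end{equation}
The drag on the bound state is set by the second and third moments of the heavy quark kicks. The first moment, which is the drag on a heavy quark, does not appear.

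The Kubo-Martin-Schwinger relation gives $w_{\bs u}(\bs q)=e^{\gamma\bs u\cdot\bs q/T}w_{\bs u}(-\bs q)$. Because $J$ is even, Eq.~(\ref{eqn:WD}) inherits it:
\begin{equation}
W_D(\bs Q)=e^{\gamma\bs u\cdot\bs Q/T}\,W_D(-\bs Q)\,.
\end{equation}
This is the analog for quarkonium of the heavy quark equilibration condition of Ref.~\cite{RSW}. At first order in $\bs u$ it gives $\bs F_H=\kappa_D\,\bs u/(2T)$. The drag coefficient is $\kappa_D/(4MT)$, as the Einstein relation requires for a particle of mass $2M$. The collisional energy loss is thus enhanced over that from one-gluon scattering \cite{HongLee} by the same parametric factor as the diffusion coefficient.

Elastic collisions remain rarer than dissociation. For the 1S state with $\nu=0$ and $Ta\ll1$, we have $\Gamma=3a^2\kappa_Q$ and
\begin{equation}
\frac{\Gamma_{\rm el}}{\Gamma}=\frac{I_0\,\Gamma}{9a^4d_A}\simeq0.07\,\frac{\Gamma}{E_b}\,.
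\end{equation}
Reference~\cite{YM} suggested that quarkonium loses energy mainly by dissociating and recombining later. Our result is consistent with this picture. Double scattering is the short-time, quantum coherent part of that sequence, and for $T\gg T_*$ this part alone exceeds the one-gluon contribution.

\section{Conclusion}
\label{sect:conclusion}

We obtained the leading order momentum diffusion coefficient of a Coulombic quarkonium in a weakly coupled QGP, for all temperatures below melting. The scattering of one gluon, with its absorptive part included, is the leading process only for $T\ll\alpha_s^{-2/3}E_b$. At higher temperatures two successive Coulomb scatterings dominate, and the $T^5$ law is replaced first by $T^8$ and then by $T^6$. We gave the collision kernel of this process and the drag force that it produces.

The weak coupling results rest on the power counting of pNRQCD and thermal perturbation theory. Their corrections are suppressed by only small powers of $g$ near the boundaries between regimes, so they are not precision predictions for heavy ion collisions. The strong coupling formula depends on the relaxation assumption of Section~\ref{sect:loss}. It would be useful to solve Eq.~(\ref{eqn:lindblad}) with the c.m.~momentum retained, which would reach $\Gamma\sim E_b$. The kernel (\ref{eqn:WD}) can also be added to coupled transport equations \cite{Coupled}, provided that prompt returns are not counted again in the recombination term.

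\appendix
\section{Integrals for the 1S state}

Write $\epsilon=E_b(1+x^2)$ and $\eta=\nu/x$. The dipole matrix element with a repulsive Coulomb wave \cite{BEGV11} gives
\begin{equation}
S(\epsilon)=\frac{256}{\pi}\,\frac{a^2}{E_b}\,\frac{x^3\,\Phi(x)}{(1+x^2)^6}\,,\qquad
\Phi(x)=\Big(1+\frac\nu2\Big)^2(1+\eta^2)\,\frac{2\pi\eta\,e^{4\eta\arctan x}}{e^{2\pi\eta}-1}\,.
\end{equation}
Hence
\begin{equation}
I_0=\frac\pi3\int\dd\epsilon\,S^2=\frac{2^{17}}{3\pi}\,\frac{a^4}{E_b}\int_0^\infty\dd x\,\frac{x^7\,\Phi(x)^2}{(1+x^2)^{12}}\,.
\end{equation}
For $\nu=0$ we have $\Phi=1$, and the integral is $B(4,8)/2=1/2640$. This is the first part of Eq.~(\ref{eqn:I0}).

For the lower bound, let $e=\epsilon-E_b\ge0$. The first two moments of $S$ are $\int S\,\dd e=3a^2$ and, by Eq.~(\ref{eqn:TRK}), $\int eS\,\dd e=3a^2\mu$ with $\mu=(1+\nu)E_b$. The function $\phi(e)=\max(0,1-e/3\mu)$ satisfies $\phi\ge1-e/3\mu$. It follows that $\int\phi S\,\dd e\ge2a^2$, while $\int_0^\infty\phi^2\,\dd e=\mu$. The Cauchy-Schwarz inequality gives $\int S^2\,\dd e\ge4a^4/\mu$, which is the second part of Eq.~(\ref{eqn:I0}).

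To find $I_1$ at $\nu=0$, define
\begin{equation}
f(\omega)=i\int_0^\infty\dd s\,e^{i\omega s}c(s)=\frac{512}{\pi}\,\frac{a^2}{E_b}\int_0^\infty\frac{x^4\,\dd x}{(1+x^2)^6\,(x^2+\lambda^2)}\,,
\end{equation}
where $\lambda=\sqrt{1-\omega/E_b-i0}$. Evaluating the integral by residues, and setting $z=(1-\lambda)/(1+\lambda)$, we obtain
\begin{align}
f&=\frac{a^2}{E_b}\,\frac{7+42\lambda+42\lambda^2+18\lambda^3+3\lambda^4}{(1+\lambda)^6}\nn\\
&=\frac{a^2}{8E_b}\,\big(14+36z+27z^2-2z^3-12z^4-6z^5-z^6\big)\equiv\sum_nf_nz^n\,.
\end{align}
This also gives the complex polarizability in Eq.~(\ref{eqn:kR}) in closed form, $\chi(\omega)=f(\omega)+f(-\omega)$.

Applying Parseval's theorem at fixed ${\rm Im}\,\omega$ and then integrating over ${\rm Im}\,\omega$ gives
\begin{equation}
\int_0^\infty\dd s\,s\,|c(s)|^2=\frac1\pi\int_{{\rm Im}\,\omega>0}\dd^2\omega\,|f'(\omega)|^2\,.
\end{equation}
The right side is conformally invariant, and the upper half plane maps onto half of the unit disk in $z$. Since the $f_n$ are real, it equals
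\begin{equation}
\frac12\sum_nn\,f_n^2=\frac{3528}{128}\,\frac{a^4}{E_b^2}=\frac{441}{16}\,\frac{a^4}{E_b^2}\,.
\end{equation}
Dividing by three gives $I_1$ in Eq.~(\ref{eqn:strong}).

\end{document}
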